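\documentclass[twocolumn,nofootinbib,prd,aps,tightenlines]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{slashed}
\usepackage{bm}

\newcommand{\nn}{\nonumber \\ }
\def\vev#1{\left\langle #1 \right\rangle}
\def\rd{{\rm d}}
\def\lqcd{\Lambda_{\text{QCD}}}

\begin{document}

\title{Reparametrization Invariance Constraints on Inclusive Decay Spectra and Moments to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reparametrization invariance constraints on the inclusive decay spectra of unpolarized heavy hadrons are solved to all orders in $1/m_Q$ and $\alpha_s$. The non-perturbative parameters form towers. All coefficient functions in a tower follow from the first one by applying known polynomials in the Laplacian on the velocity hyperboloid, and the first one is a multiple divergence. There are no other constraints. The new relations at orders $1/m_Q^4$ and $1/m_Q^5$ are written out. Moments of the lepton energy and hadronic mass, with cuts on $q^2$ only, depend on a reduced set of parameters even though they are not reparametrization invariant; the first moments need seven of the nine tree-level parameters of order $1/m_Q^4$. A generating function counts the tree-level parameters for every moment and order. For the total rate it reproduces the known numbers $1,1,5,10$ at orders $1/m_Q^2$ to $1/m_Q^5$, and continues $33,92,314,\ldots$
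\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

Inclusive decays of hadrons containing a heavy quark are computed using an operator product expansion (OPE) in powers of $\lqcd/m_Q$~\cite{Chay,Bigi,MW}. The expansion is built around a four-velocity $v$, and the difference between the quark momentum and $m_Qv$ is treated as small. QCD makes no reference to $v$, so the sum of the series cannot change when $v$ is varied. This is reparametrization invariance (RPI)~\cite{LM}, and it ties together Wilson coefficients of different orders.

Manohar~\cite{Manohar} determined the RPI constraints on the hadronic tensor to order $1/m_Q^3$, extending Ref.~\cite{MW}. The $\lambda_1$ term is fixed by the leading term, and the $\rho_2$ term is fixed by the $\lambda_2$ term up to a derivative with respect to $v$. The first relation has since been used at order $\alpha_s$~\cite{CGN}. Related constraints on subleading shape functions are given in Ref.~\cite{CM}. Mannel and Vos~\cite{MV} wrote RPI as a recursion between the tensor coefficients of successive orders, and solved it for the total rate to order $1/m_Q^4$. Mannel, Milutin and Vos~\cite{MMV} went to order $1/m_Q^5$. Of the 9 and 18 tree-level parameters at these orders~\cite{MTU}, only 5 and 10 enter the total rate. Fael, Mannel and Vos~\cite{FMV} showed that the same reduction holds for every moment whose weight function is independent of $v$. They left open whether any reduction is possible for other weights. Operator bases have also been enumerated order by order, to dimension eight with RPI~\cite{KP2} and to dimension nine without it~\cite{GP,KP1,LWY}.

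In this paper, we solve the constraints for the fully differential spectra to all orders in $1/m_Q$ and $\alpha_s$. The parameters can be chosen to form towers $\kappa_{a,k}$, $k=0,1,\ldots$, each tower having an integer spin $j_a$. Their coefficients in the hadronic tensor obey
\begin{equation}
T^{(a,k+1)}_{\mu\nu}=\frac{\Delta-r(r+2)}{2(k+1)(2r+3)}\,T^{(a,k)}_{\mu\nu}\,,\quad r=j_a+k\,,
\label{main}
\end{equation}
where $\Delta$ is the Laplacian on the hyperboloid $v^2=1$, and $T^{(a,0)}_{\mu\nu}$ is a $j_a$-fold divergence. RPI implies nothing further. The two relations of Ref.~\cite{Manohar} are the lowest cases of these two statements. We call $j_a+k$ the rank of $\kappa_{a,k}$, and show that a moment whose weight is a polynomial of degree $n$ in $v$ involves only parameters of rank at most $n$. This answers the question of Ref.~\cite{FMV}, whose result is the case $n=0$.

The general solution is derived in Secs.~\ref{sec:ops}--\ref{sec:rpi}. It is applied to moments in Sec.~\ref{sec:moments}, and to spectra in Secs.~\ref{sec:spectra} and~\ref{sec:bsg}. The tree-level parameters of each rank are counted to all orders in the Appendix. We assume throughout that the local OPE applies, that the light quarks are massless, and that the hadron spin is averaged over.

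\section{The Operators}\label{sec:ops}

Let $\mathcal B$ be the space of gauge invariant local operators of the heavy quark effective theory (HQET) which are bilinear in the heavy field $Q_v$. They can contain any number of gluon and light quark fields, with any color structure. The \emph{order} of an operator is its dimension minus three, and we allow formal series of increasing order. Total derivatives are kept for now.

We work in the rest frame of $v$, and remove time derivatives of the heavy fields using their equation of motion. A commutator of covariant derivatives is a field strength, so the spatial derivatives on each heavy field can be symmetrized. The sum of the derivatives on $\overline Q_v$ and $Q_v$ can be traded for a total derivative and derivatives of light fields. This leaves the difference
\begin{equation}
\bm\pi=\frac12\Bigl(-i\overrightarrow{\bm D}+i\overleftarrow{\bm D}\Bigr)\,,
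\end{equation}
which acts only on the heavy fields. A basis of $\mathcal B$ is therefore
\begin{equation}
\partial^{l_1}\cdots\partial^{l_s}\left[\,\overline Q_v\,S\,\pi^{(i_1}\cdots\pi^{i_p)}\,Q_v\right]\,,
\label{basis}
\end{equation}
where $S$ runs over a basis of the spin and color matrices made from light fields and their covariant derivatives. The light field equations of motion can be imposed on $S$ or not; the arguments hold in either case.

The operators with $p=0$ span a subspace $\mathcal E$. An element of $\mathcal B$ can be regarded as a series in commuting variables $\pi^i$ with coefficients in $\mathcal E$. The map which sets $\bm\pi=0$ is denoted by $\Pi$. The substitution $Q_v\to e^{i\bm l\cdot\bm x}Q_v$ acts as $\bm\pi\to\bm\pi+\bm l$.

We need two discrete symmetries. One is parity $\mathsf P$. The other, $\Theta$, is $\mathsf{PT}$ followed by Hermitian conjugation, and is a linear map on $\mathcal B$. The momentum $\bm\pi$ is even under $\Theta$, whereas $\partial_\mu$, the spin $\bm\sigma$, and the chromoelectric and chromomagnetic fields $\bm E$ and $\bm B$ are odd.

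\section{Total Derivatives and Forward Matrix Elements}\label{sec:forward}

A total derivative raises the order by at least one. Let $\partial^{(0)}_\mu$ be the part which raises it by exactly one. It maps $\mathcal E$ into itself, since
\begin{equation}
\partial_0^{(0)}\left[\,\overline Q_vSQ_v\right]=\overline Q_v\left[D_0S\right]Q_v\,.
\end{equation}
Choose a complement of $\sum_\mu\partial_\mu^{(0)}\mathcal E$ in $\mathcal E$, spanned by rotation multiplets
\begin{equation}
X_a^{i_1\ldots i_j}=\overline Q_v\,S_a^{i_1\ldots i_j}\,Q_v
\end{equation}
with definite order $d_a$, spin $j=j_a$, $\mathsf P$ and $\Theta$. They are symmetric and traceless in their indices, and will be called \emph{seeds}. A seed is \emph{allowed} if it is even under $\Theta$ and has parity $(-1)^{j}$. The allowed seeds without light quarks and with $d_a\le3$ have
\begin{eqnarray}
j=0:&\quad& S_a=1,\quad \bm\sigma\cdot\bm B,\quad [\bm D\cdot\bm E]\,,\nn
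j=1:&\quad& S_a=\bm\sigma\times\bm E,\quad [\bm D\times\bm B]\,,\nn
j=2:&\quad& S_a=\sigma^{\langle i}B^{l\rangle},\quad [D^{\langle i}E^{l\rangle}]\,,
\label{seeds}
\end{eqnarray}
where $\langle\ \rangle$ on indices denotes the symmetric traceless part. The seed $\overline Q_vQ_v$ is labeled $a=0$.

Only rotational scalars which are even under $\mathsf P$ and $\Theta$ have spin-averaged forward matrix elements. Let $\mathcal S$ be the space of such operators modulo total derivatives, and $[O]$ the projection of $O\in\mathcal B$ onto $\mathcal S$. The non-perturbative parameters are the matrix elements of a basis of $\mathcal S$. One basis is
\begin{equation}
O_{a,k}=\overline Q_v\,S_a^{i_1\ldots i_j}\,\pi^{i_1}\cdots\pi^{i_j}\,(\bm\pi^2)^k\,Q_v\,,
\label{Oak}
\end{equation}
with $a$ allowed, $k\ge0$, and the $\pi$'s symmetrized. The order of $O_{a,k}$ is $d_a+j_a+2k$.

To see this, note that modulo spatial total derivatives only the terms with $s=0$ in Eq.~(\ref{basis}) remain. For a homogeneous polynomial $f$,
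\begin{equation}
\partial_0\left[\,\overline Q_vSf(\bm\pi)Q_v\right]=\overline Q_v[D_0S]f(\bm\pi)Q_v+\ldots\,,
\label{time}
\end{equation}
where the omitted terms have higher order, or the same order and fewer $\pi$'s. The map $S\to[D_0S]$ is injective on matrices containing light fields. Indeed, it multiplies the vertex with the fewest legs by their total energy, which does not vanish identically, on or off shell. Matrices with no light fields play no role: $\partial_0Y$ is an even scalar only if $Y$ is a scalar with $\mathsf P=+1$ and $\Theta=-1$, and no such scalar can be made from $\bm\sigma$ and $\bm\pi$ alone. The relations Eq.~(\ref{time}) are thus triangular, and eliminate precisely the operators whose $S$ is of the form $[D_0S']$. What remains are seeds times polynomials in $\bm\pi$. The spin-$j$ polynomials are $\pi^{\langle i_1}\cdots\pi^{i_j\rangle}(\bm\pi^2)^k$, which gives Eq.~(\ref{Oak}).

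\section{Reparametrization Invariance}\label{sec:rpi}

A frame is specified by a Lorentz transformation $g$, and its time axis is $v$. The OPE of a full theory operator gives a series $R(g)\in\mathcal B$ for each frame, written using the field $Q_v$ and tensor components in that frame. For a Lorentz generator $\xi$, define
\begin{equation}
\nabla_\xi R(g)=\frac{\rd}{\rd\epsilon}R\bigl(ge^{\epsilon\xi}\bigr)\Big|_{\epsilon=0}\,,
\end{equation}
which differentiates the Wilson coefficients. For the three boosts, $\nabla_i$ is the covariant derivative on the velocity hyperboloid. External momenta and indices are held fixed. On functions of $v$, the Laplacian is
\begin{equation}
\Delta=\nabla_i\nabla_i=3v^\alpha\frac{\partial}{\partial v^\alpha}-\left(g^{\alpha\beta}-v^\alpha v^\beta\right)\frac{\partial^2}{\partial v^\alpha\partial v^\beta}\,.
\label{lap}
\end{equation}

RPI says that the change in the coefficients compensates the change in the operators,
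\begin{equation}
\nabla_\xi R=K_\xi R\,,
\label{rpi}
\end{equation}
where the $K_\xi$ are process-independent linear maps on $\mathcal B$. We use only the following standard properties, which express the Lorentz invariance of the renormalized effective theory~\cite{LM,KO,Sundrum,HHS}. The $-K_\xi$ represent the Lorentz algebra, with rotations acting in the usual way and $\partial_\mu$ transforming as a four-vector. The boosts $K_i$ commute with $\Theta$, anticommute with $\mathsf P$, and have the form
\begin{equation}
K_i=m_Q\frac{\partial}{\partial\pi^i}+\text{terms that do not lower the order}\,.
\label{boost}
\end{equation}
The first term is the shift of the residual momentum. The others depend on $\alpha_s$ and on the definition of $Q_v$. We never need their form, and this is why the results hold to all orders.

We first show that the solutions of Eq.~(\ref{rpi}) are in one-to-one correspondence with their values $C=\Pi R$ at $\bm\pi=0$, and that $C$ can be any $\mathcal E$-valued tensor field on the hyperboloid. The argument is the usual one for produced (coinduced) representations of a Lie algebra~\cite{Blattner}. It makes systematic the replacement $v\to v+iD/m_Q$ in Wilson coefficients~\cite{LM,Neubert}.

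Iterating Eq.~(\ref{rpi}) gives
\begin{equation}
\Pi K_{\xi_p}\cdots K_{\xi_1}R=\nabla_{\xi_1}\cdots\nabla_{\xi_p}C\,.
\label{jet}
\end{equation}
Consider these equations for symmetrized products of $p=0,1,\ldots$ boosts. By Eq.~(\ref{boost}), the order $d$ part of the left-hand side is $p!\,m_Q^p$ times the order $d$ part of the coefficient of $\pi^{i_1}\cdots\pi^{i_p}$ in $R$, plus contributions from terms in $R$ of total order less than $d+p$. The system is triangular, and has a unique solution $R=\Phi[C]$ for every $C$. If $C$ has order $d$, then
\begin{equation}
\Phi[C]=\sum_{p\ge0}\frac{\pi^{i_1}\cdots\pi^{i_p}}{p!\,m_Q^p}\,\nabla_{i_1}\cdots\nabla_{i_p}C+\ldots\,,
\label{taylor}
\end{equation}
where, by induction, the omitted terms of order $d+p$ have fewer than $p$ derivatives of $C$.

It remains to check that $\Phi[C]$ satisfies Eq.~(\ref{rpi}). Using the commutation relations, any product $\xi_1\cdots\xi_p$ is a sum of symmetrized products of boosts, multiplied on the right by rotations. A rotation $\xi_p$ can be pulled out of both sides of Eq.~(\ref{jet}), because $K_{\xi_p}$ commutes with $\Pi$, and $\nabla_{\xi_p}C=K_{\xi_p}C$ for a tensor field. Hence $\Phi[C]$ satisfies Eq.~(\ref{jet}) for all products of generators. Now apply $\nabla_\xi$ to the equation for a symmetrized product $s$, and subtract the equation for the product $\xi s$. The result is
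\begin{equation}
\Pi K_{(i_1}\cdots K_{i_p)}\left(\nabla_\xi-K_\xi\right)\Phi[C]=0
\end{equation}
for all $p$, and triangularity gives $(\nabla_\xi-K_\xi)\Phi[C]=0$.

Next, we separate the total derivatives. Suppose that a solution $R$ starts at order $d$. By Eq.~(\ref{taylor}), its first term lies in $\mathcal E$. It can be split, by a fixed rotationally invariant linear rule, as
\begin{equation}
\sum_{a:\,d_a=d}m_Q^{-d}\,C_a\cdot X_a+\partial^{(0)}_\mu Y^\mu\,,
\end{equation}
with $Y^\mu\in\mathcal E$. Refer the index $\mu$ to a fixed frame, so that each component $Y^\mu$ is a tensor field and $\partial_\mu\Phi[Y^\mu]$ is invariant. Subtracting $\partial_\mu\Phi[Y^\mu]$ and the terms $m_Q^{-d}\Phi[C_a\cdot X_a]$ from $R$ leaves a solution which starts at higher order. Repeating this gives
\begin{equation}
R=\sum_a m_Q^{-d_a}\,\Phi[C_a\cdot X_a]+\text{total derivatives}\,,
\label{general}
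\end{equation}
with one symmetric traceless tensor field $C_a^{i_1\ldots i_j}(v)$ for each seed. Every step is linear and Lorentz covariant, and involves only derivatives with respect to the frame. So if $R$ depends covariantly or polynomially on some external vectors, the $C_a$ do too.

Finally, we project onto $\mathcal S$. The symmetrized $p$th derivative of $C_a$ contains one rotational scalar if $p=j+2k$, and none otherwise. The operator which multiplies this derivative in $\Phi$ has the same $\Theta$ as $X_a$, and $(-1)^p$ times its parity. Thus only allowed seeds survive. The hyperboloid has constant curvature, so reordering derivatives produces scalars of the same kind with smaller $p$. By induction, the scalar with $p=j+2k$ is a polynomial of degree $k$ in $\Delta$ acting on
\begin{equation}
\text{div}^jC_a\equiv\nabla_{i_1}\cdots\nabla_{i_j}C_a^{i_1\ldots i_j}\,.
\end{equation}
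Expand all these polynomials in the basis
\begin{equation}
p_{jk}(\Delta)=\prod_{r=j}^{j+k-1}\left[\Delta-r(r+2)\right]\,,\qquad p_{j0}=1\,.
\end{equation}
This defines operators $\mathcal O_{a,k}\in\mathcal S$, independent of $C_a$, by
\begin{equation}
\bigl[\Phi[C_a\cdot X_a]\bigr]=\sum_{k\ge0}\frac{N_{jk}\,\mathcal O_{a,k}}{m_Q^{j+2k}}\,p_{jk}(\Delta)\,\text{div}^jC_a\,,
\label{defO}
\end{equation}
where
\begin{equation}
N_{jk}=\frac{(2j-1)!!}{2^k\,j!\,k!\,(2j+2k+1)!!}\,.
\end{equation}

A term with $j+2k$ derivatives first appears at order $d_a+j+2k$, where it comes from the explicit sum in Eq.~(\ref{taylor}). The spin-$j$ partial wave of $e^{\bm\pi\cdot\bm y}$ is
\begin{equation}
(2j+1)\sum_kN_{jk}\,(\bm\pi^2\bm y^2)^k\,\pi^{\langle i_1}\cdots\pi^{i_j\rangle}y^{i_1}\cdots y^{i_j}\,,
\end{equation}
and projecting its product with $X_a$ onto a scalar gives a factor $1/(2j+1)$. Therefore
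\begin{equation}
\mathcal O_{a,k}=O_{a,k}+\text{higher order}\,,
\end{equation}
and the $\mathcal O_{a,k}$ are also a basis of $\mathcal S$.

Let $\kappa_{a,k}$ be the matrix element of $\mathcal O_{a,k}$ in the full theory hadron state with velocity $v$, normalized to $v^0$. Time-ordered products with the $1/m_Q$ Lagrangian are then part of $\kappa_{a,k}$. The general solution of RPI is
\begin{eqnarray}
\vev R&=&\sum_{a\ \text{allowed}}\ \sum_{k\ge0}\frac{\kappa_{a,k}}{m_Q^{d_a+j_a+2k}}\,R^{(a,k)}\,,\nn
R^{(a,k)}&=&N_{j_ak}\;p_{j_ak}(\Delta)\;\text{div}^{j_a}C_a\,.
\label{master}
\end{eqnarray}
The $\kappa_{a,k}$ are the same for every inclusive decay of the hadron, and the process enters only through the $C_a$. Every choice of the $C_a$ comes from an invariant operator, and the $\mathcal O_{a,k}$ are independent, so RPI places no further constraint on the coefficients.

\section{Total Decay Rate and Moments}\label{sec:moments}

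Consider a moment $M$ of the semileptonic decay rate, with a Lorentz invariant weight $w(v,p_\ell,p_\nu)$ that is a polynomial of degree $n$ in $v$. Its dependence on $q^2$, where $q=p_\ell+p_\nu$, is unrestricted, so $q^2$ cuts are allowed. The total rate and the $q^2$ moments have $n=0$. The variables
\begin{equation}
E_\ell=v\cdot p_\ell\,,\qquad M_X^2=m_B^2-2m_B\,v\cdot q+q^2
\end{equation}
are linear in $v$, so their $n$th moments have degree $n$. A cut on $E_\ell$ is not polynomial, and is excluded. We now show that $M$ depends only on the $\kappa_{a,k}$ with
\begin{equation}
j_a+k\le n\,.
\label{rule}
\end{equation}

Replace $v$ in the weight by an independent unit vector $u$. The weighted phase space integral of the product of currents is then a full theory operator $\widehat M(u)$, whose OPE is invariant at fixed $u$. The moment is given by Eq.~(\ref{master}), with $u=v$ after the derivatives are taken.

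The fields $C_a(u,v)$ are covariant, and are polynomials of degree at most $n$ in $u$. In the rest frame of $v$, write $u=(z,\bm u)$, with $z=u\cdot v$ and $\bm u^2=z^2-1$. Rotational covariance requires
\begin{equation}
C_a^{i_1\ldots i_j}=u^{\langle i_1}\cdots u^{i_j\rangle}\,h_a(z)\,,
\end{equation}
where $h_a$ is a polynomial of degree at most $n-j$. In particular, $C_a=0$ if $j>n$. Since $\nabla_iz=-u^i$, and $\nabla_i\nabla_lz=\delta_{il}z$ is a pure trace,
\begin{equation}
C_a^{i_1\ldots i_j}=\nabla^{\langle i_1}\cdots\nabla^{i_j\rangle}f_a(z)\,,
\label{grad}
\end{equation}
where $f_a$ is a polynomial of degree at most $n$ whose $j$th derivative is $(-1)^jh_a$.

From Eq.~(\ref{lap}),
\begin{equation}
\Delta z^l=l(l+2)z^l-l(l-1)z^{l-2}\,.
\label{zl}
\end{equation}
The eigenfunction of degree $l$ is the Chebyshev polynomial $U_l(z)$, with eigenvalue $l(l+2)$ and $U_l(1)=l+1$. Those with $l<j$ drop out of Eq.~(\ref{grad}), so we can take $f_a=\sum_{l=j}^nf_{a,l}U_l$. On scalars, $\text{div}^j\nabla^{\langle i_1}\cdots\nabla^{i_j\rangle}$ is a polynomial of degree $j$ in $\Delta$, by the argument of Sec.~\ref{sec:rpi}. It annihilates $U_0,\ldots,U_{j-1}$, and so is a non-zero multiple of $p_{0j}(\Delta)$. Using $p_{jk}\,p_{0j}=p_{0,j+k}$, the coefficient of $\kappa_{a,k}$ in the moment is
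\begin{equation}
M^{(a,k)}\propto\sum_{l=j}^n(l+1)f_{a,l}\prod_{r=0}^{j+k-1}\left[l(l+2)-r(r+2)\right].
\label{Mak}
\end{equation}
Every term vanishes if $j+k>n$, which proves Eq.~(\ref{rule}). For $j+k\le n$, Eq.~(\ref{Mak}) is an invertible triangular transformation of the arbitrary numbers $f_{a,l}$. RPI therefore removes no other parameter from the class of observables of degree $n$.

More can be said for the weight $E_\ell^{\,l}\,w(q^2)$ with a massless lepton. It is an eigenfunction of the Laplacian in $u$, with eigenvalue $l(l+2)$. The Laplacians in $u$ and $v$ agree on functions of $z$, so Eq.~(\ref{master}) gives
\begin{equation}
M^{(a,k+1)}=\frac{(l-r)(l+r+2)}{2(k+1)(2r+3)}\,M^{(a,k)}\,,\quad r=j_a+k\,.
\label{eigen}
\end{equation}
Each tower then contributes through a single combination of parameters, whatever the function $w(q^2)$ and the order in $\alpha_s$.

\begin{table}
\begin{ruledtabular}
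\begin{tabular}{lrrrrrr}
order $N$ & 2 & 3 & 4 & 5 & 6 & 7\\
\hline
$n=0$ & 1 & 1 & 5 & 10 & 33 & 92\\
$n=1$ & 2 & 2 & 7 & 16 & 55 & 159\\
$n=2$ & 2 & 2 & 9 & 18 & 64 & 182\\
full spectrum & 2 & 2 & 9 & 18 & 66 & 186
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:count} Number of tree-level parameters of order $1/m_Q^N$ in moments of degree $n$. There is also one parameter with $N=0$, which can be eliminated for $n\ge1$ using the normalization of the heavy quark current.}
\end{table}

The number of parameters allowed by Eq.~(\ref{rule}), for the operators which occur at tree level, is computed in the Appendix and shown in Table~\ref{tab:count}. For $N\le5$, the first row agrees with Refs.~\cite{MV,MMV} and the last row with Ref.~\cite{MTU}, where the operators were constructed explicitly.

\section{Inclusive Decay Spectra}\label{sec:spectra}

The decay spectra are given by the discontinuity of the forward matrix element $T_{\mu\nu}(v,q)$ of the time-ordered product of two weak currents. This product is independent of $v$ at fixed $q$, $\mu$ and $\nu$, so Eq.~(\ref{master}) applies to each component. Since $N_{jk}/N_{j,k+1}=2(k+1)(2j+2k+3)$, we obtain Eq.~(\ref{main}), together with
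\begin{equation}
T^{(a,0)}_{\mu\nu}=N_{j_a0}\,\text{div}^{j_a}C_{a,\mu\nu}(v,q)\,.
\label{div}
\end{equation}
Equation~(\ref{main}) is a pointwise relation between coefficient functions. Equation~(\ref{div}) is an integral constraint: by Sec.~\ref{sec:moments}, the tower does not contribute to moments of degree less than $j_a$.

To write the relations for the structure functions, set $m_Q=1$ and
\begin{eqnarray}
T_{\mu\nu}&=&-g_{\mu\nu}T_1+v_\mu v_\nu T_2+i\epsilon_{\mu\nu\alpha\beta}q^\alpha v^\beta T_3\nn
&&+q_\mu q_\nu T_4+(q_\mu v_\nu+q_\nu v_\mu)T_5\,.
\end{eqnarray}
With $s=q\cdot v$ and $\Delta_0=(s^2-q^2)\partial_s^2+3s\,\partial_s$, Eq.~(\ref{lap}) gives
\begin{eqnarray}
(\Delta T)_1&=&\Delta_0T_1+2T_2\,,\nn
(\Delta T)_2&=&\left(\Delta_0+4s\,\partial_s+8\right)T_2\,,\nn
(\Delta T)_3&=&\left(\Delta_0+2s\,\partial_s+3\right)T_3\,,\nn
(\Delta T)_4&=&\Delta_0T_4-4\,\partial_sT_5\,,\nn
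(\Delta T)_5&=&\left(\Delta_0+2s\,\partial_s+3\right)T_5-2\,\partial_sT_2\,.
\label{comp}
\end{eqnarray}

The results of Ref.~\cite{Manohar} are recovered as follows. The invariant operators listed there give $\kappa_{0,0}=1+\lambda_1/2+\ldots$, and $\kappa_{0,1}=-\lambda_1+\ldots$ by definition. Equation~(\ref{main}) then implies $T^{(\lambda_1)}=\frac12T^{(0)}-\frac16\Delta T^{(0)}$, and Eq.~(\ref{comp}) reproduces the five $\lambda_1$ relations of that paper. The part of the $\rho_2$ term which is not absorbed into the $\bm\sigma\cdot\bm B$ parameter belongs to the seed $\bm\sigma\times\bm E$. This has $j=1$, so its coefficient is a divergence.

The differential relations can be written in any basis of $\mathcal S$ without constructing the $\mathcal O_{a,k}$. The operator $\Omega=K_iK_i$ commutes with rotations, $\mathsf P$ and $\Theta$, and preserves total derivatives, so it acts on $\mathcal S$. Equation~(\ref{rpi}) gives $\Delta[R]=\Omega[R]$. If $\Omega O_A=\sum_B\Omega_{AB}O_B$ in the chosen basis, then
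\begin{equation}
\Delta T_{\mu\nu}^{(B)}=\sum_AT_{\mu\nu}^{(A)}\,\Omega_{AB}\,.
\label{casimir}
\end{equation}
In the basis $\mathcal O_{a,k}$, this is Eq.~(\ref{main}). The leading part of $\Omega$ is $\partial^2/\partial\bm\pi^2$, so there is one relation at order $N$ for each parameter of order $N-2$.

As a first example, use the basis $O_{a,k}$ in the $\overline{\text{MS}}$ scheme, with the Lagrangian in the canonical form of Ref.~\cite{Manohar}, for which $\overline Q_vQ_v$ is the number density. Take the spin-averaged matrix element in an on-shell quark state of velocity $u$. HQET loops are scaleless, so $O_{0,k}$ has matrix element $\phi_k=z(z^2-1)^k$, and the other towers give zero. On these matrix elements $\Omega$ acts as $\Delta$, and
\begin{equation}
\Delta\phi_k=(2k+1)(2k+3)\phi_k+2k(2k+1)\phi_{k-1}\,.
\end{equation}
The $\phi_k$ are linearly independent, so this fixes all the $\Omega_{AB}$ with $B=(0,k)$. By Eq.~(\ref{casimir}), the coefficient of $\overline Q_v(\bm\pi^2)^kQ_v$ is
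\begin{equation}
\frac1{(2k+1)!}\prod_{r=1}^k\left(\Delta+1-4r^2\right)T^{(0)}_{\mu\nu}
\end{equation}
to all orders in $\alpha_s$. For $b\to u$ decay, the discontinuity of $T^{(0)}_{\mu\nu}$ has been computed to order $\alpha_s^3$~\cite{Chen}, and this determines the entire tower to the same accuracy.

As a second example, we give all the differential relations to order $1/m_Q^5$ for the tree-level operators. We use the basis of Refs.~\cite{MV,FMV}, which is built from the QCD field $b_v$ with its phase removed. Write $\vev A$ for the matrix element of $\bar b_vAb_v$, normalized so that $\vev{\slashed v}=1$. Let $P=v+iD$, $\Sigma^{\alpha\beta}=-i\sigma^{\alpha\beta}$, $\sigma G=\Sigma^{\alpha\beta}P_\alpha P_\beta$, and
\begin{eqnarray}
F_D[Y]&=&\tfrac12\left[iD_\alpha,[Y,iD^\alpha]\right]\,,\nn
F_{LS}[Y]&=&\tfrac12\left\{iD_\alpha,[Y,iD_\beta]\right\}\Sigma^{\alpha\beta}\,.
\end{eqnarray}
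The parameters through order four are $\vev{\slashed v}$,
\begin{align}
\mu_\pi^2&=-\vev{(iD)^2}, & \mu_G^2&=\vev{\sigma G},\nn
\tilde\rho_D&=\vev{F_D[P^2/2]}, & \tilde\rho_{LS}&=\vev{F_{LS}[P^2/2]},\nn
\delta\rho_D&=\vev{F_D[(iD)^2]}, & \delta\rho_{LS}&=\vev{F_{LS}[(iD)^2]},\nn
\delta_{G1}&=\vev{\bigl((iD)^2\bigr)^2}, & \delta_{G2}&=\vev{\{(iD)^2,\sigma G\}},
\end{align}
and five parameters $r_{G,E}^4$, $s^4_{B,E,qB}$ made entirely of commutators~\cite{MV}, which $\Omega$ maps among themselves. At order five we take
\begin{equation}
\epsilon_{D,LS}=\tfrac12\vev{\left\{(iD)^2,F_{D,LS}[P^2/2]\right\}}\,,
\end{equation}
and complete the basis with any 16 operators whose leading terms are the $O_{a,0}$ of that order. These leading terms are annihilated by $\partial^2/\partial\bm\pi^2$, so $\Omega$ maps the 16 operators to order four or higher. Operators with light quarks or other color structures keep these features under $\Omega$, and do not enter below, provided the Darwin and four-quark operators are kept distinct.

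A change of $v$ leaves $P$ and $b_v(0)$ fixed~\cite{MV}. Thus $\Omega$ acts on the explicit factors of $v$, including those in $iD=P-v$, by
\begin{equation}
\Delta v^\alpha=3v^\alpha\,,\qquad\Delta(v^\alpha v^\beta)=8v^\alpha v^\beta-2g^{\alpha\beta}\,.
\end{equation}
The Dirac equation $\slashed Pb_v=b_v$ gives $\vev{v\cdot P}=\vev{\slashed v}$, and shows that $iv\cdot D$ is of order two when it is next to a heavy field. Using $P_\alpha\Sigma^{\alpha\beta}=\slashed P\gamma^\beta-P^\beta=P^\beta-\gamma^\beta\slashed P$, it also gives
\begin{equation}
\vev{F_{LS}[Y]+F_D[Y]}=-\vev{v_\alpha[Y,P_\beta]\Sigma^{\alpha\beta}}
\end{equation}
for $Y$ without Dirac matrices. Hence $\tilde\rho_{LS}+\tilde\rho_D$ is linear in $v$, and, from $(iD)^2=P^2+1-2v\cdot P$,
\begin{equation}
\delta\rho_{LS}+\delta\rho_D=2(\tilde\rho_{LS}+\tilde\rho_D)+2Z\,,
\end{equation}
where $Z=\vev{v_\alpha[v\cdot P,P_\beta]\Sigma^{\alpha\beta}}$ and $\Omega Z=8Z-4\mu_G^2$. Similarly,
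\begin{equation}
\Omega\,\delta_{G1}=\vev{-6\{v\cdot P,(iD)^2\}+8(iv\cdot D)^2-8(iD)^2}.
\end{equation}
For $\epsilon_{D,LS}$, only the leading part of $\Omega$ is needed. Dropping terms of order four and higher, we find
\begin{align}
\Omega\vev{\slashed v}&=3\vev{\slashed v}, & \Omega\mu_\pi^2&=6\vev{\slashed v},\nn
\Omega\mu_G^2&=\Omega\tilde\rho_D=0, & \Omega\tilde\rho_{LS}&=3\tilde\rho_{LS}+3\tilde\rho_D,\nn
\Omega\,\delta_{G1}&=20\mu_\pi^2, & \Omega\,\delta_{G2}&=-12\mu_G^2,\nn
\Omega\,\delta\rho_D&=\Omega\epsilon_D=-6\tilde\rho_D, & \Omega\epsilon_{LS}&=-10\tilde\rho_{LS},\nonumber
\end{align}
\begin{equation}
\Omega\,\delta\rho_{LS}=-8\mu_G^2-10\tilde\rho_{LS}-4\tilde\rho_D\,.
\label{omega}
\end{equation}
Equation~(\ref{casimir}) then gives the known relation $T^{(\mu_\pi)}=\frac16(\Delta-3)T^{(0)}$, and four new ones,
\begin{eqnarray}
T^{(\delta_{G1})}&=&\frac1{120}\Delta(\Delta-3)\,T^{(0)}\,,\nn
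T^{(\delta_{G2})}&=&-\frac1{12}\Delta T^{(\mu_G)}-\frac23T^{(\delta\rho_{LS})}\,,\nn
T^{(\epsilon_D)}&=&-\frac16\Delta T^{(\tilde\rho_D)}+\frac12T^{(\tilde\rho_{LS})}\nn
&&-T^{(\delta\rho_D)}-\frac23T^{(\delta\rho_{LS})}\,,\nn
T^{(\epsilon_{LS})}&=&-\frac1{10}(\Delta-3)\,T^{(\tilde\rho_{LS})}-T^{(\delta\rho_{LS})}\,.
\label{new}
\end{eqnarray}
Each is a set of five relations for the structure functions, through Eq.~(\ref{comp}). They can be used to test explicit computations such as Refs.~\cite{MTU,MMV,Finauri}; we have not carried out that comparison. Beyond tree level, Eq.~(\ref{new}) holds in any subtraction scheme which preserves Eq.~(\ref{omega}). In other schemes that respect RPI, Eq.~(\ref{casimir}) still holds, and only the process-independent numbers $\Omega_{AB}$ change.

The same basis makes the result for first moments explicit. Apart from $\delta_{G1}$ and $\delta\rho_{LS}$, the operators through order four are at most linear in $v$. (For $r_E^4$ and $s_E^4$ one replaces $v\cdot P$ by $P^2/2$ in the commutators, which is a change of higher order~\cite{MMV}.) By Sec.~\ref{sec:moments}, these twelve operators are combinations of the $\mathcal O_{a,k}$ of rank at most one. There are exactly $1+2+2+7=12$ of those through order four. Thus $\delta_{G1}$ and $\delta\rho_{LS}$ are absent from the first moments of $E_\ell$ and $M_X^2$, for any cut or weight in $q^2$, when the moments are written in terms of $\tilde\rho_{LS}$.

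\section{$\bar B\to X_s\gamma$, $\bar B\to X_s\ell^+\ell^-$}\label{sec:bsg}

The derivation did not use the form of the currents, so it applies to every contribution to these decays which has a local OPE. The tensors for $\bar B\to X_s\ell^+\ell^-$ obey the relations of Sec.~\ref{sec:spectra}. For $\bar B\to X_s\gamma$ there is a single scalar function with $q^2=0$, and Eq.~(\ref{main}) factorizes,
\begin{equation}
T^{(a,k+1)}=\frac{(s\,\partial_s-r)(s\,\partial_s+r+2)}{2(k+1)(2r+3)}\,T^{(a,k)}\,.
\end{equation}
The photon is massless, so the uncut moments of $E_\gamma^{\,l}$ satisfy Eq.~(\ref{eigen}). For example, the $a=0$ tower multiplies the partonic moment by
\begin{equation}
\sum_{k=0}^l\frac{(l+k+1)!}{(l+1)\,(l-k)!\,(2k+1)!}\,\frac{\kappa_{0,k}}{m_Q^{2k}}
\end{equation}
to all orders in $\alpha_s$. The terms with $k\le1$ give the familiar tree-level variance $-\lambda_1/12$ of the photon energy.

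\begin{appendix}

\section{Number of Parameters}\label{sec:count}

Let $e_j(t)=\sum_at^{d_a}$, summed over the allowed seeds of spin $j$. By Eq.~(\ref{rule}), the parameters in moments of degree $n$ are counted by
\begin{equation}
H_n(t)=\sum_{j=0}^nt^je_j(t)\left[1+t^2+\ldots+t^{2(n-j)}\right]\,.
\label{Hn}
\end{equation}
We compute $e_j$ for the operators which occur at tree level, namely strings of covariant derivatives times $1$ or $\bm\sigma$. As in Refs.~\cite{MTU,MV,MMV}, the gluon equation of motion and identities special to three colors are not used. Light quark operators and other color structures~\cite{KP1} add further seeds, which are not counted here. The method is character integration, with discrete symmetries included by twisted traces as in Ref.~\cite{HLMM}.

The strings form the free algebra $\mathcal A$ on the four letters $iD^\mu$. The map $\Theta$ reverses each string and changes the sign of $\bm\sigma$. Let $g\in O(3)$ be $\eta=\pm1$ times a rotation by $\varphi$, and $x=2\cos\varphi$. The trace of $g$ on the four letters is $\chi=1+\eta(1+x)$, and that of $g^2$ is $x^2$. With a factor $t$ for each letter, the traces of $g$ and $\Theta g$ on $\mathcal A$ are
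\begin{equation}
A_+=\frac1{1-t\chi}\,,\qquad A_-=\frac{1+t\chi}{1-t^2x^2}\,.
\end{equation}
In $A_-$, each pair of positions exchanged by the reversal gives $x^2$, and a middle letter gives $\chi$.

The light field matrices form the subalgebra $\mathcal A_S$ generated by nested commutators. By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal A$ is the product of $\mathcal A_S$ and the symmetric polynomials in the four letters. Reversal acts only on the first factor, up to terms of lower degree in the second. The traces on $\mathcal A_S$ are thus $(1-t)\,\delta\,A_\pm$, where
\begin{equation}
\delta=(1-\eta t)(1-\eta tx+t^2)\,.
\end{equation}
The map $S\to[iD_0,S]$ anticommutes with $\Theta$. Its kernel in $\mathcal A_S$ consists of the constants, since only polynomials in $iD_0$ commute with $iD_0$. The traces on its cokernel are therefore
\begin{equation}
\pm t+(1\mp t)(1-t)\,\delta\,A_\pm\,.
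\end{equation}
The spin matrices multiply these by $2+x$ and $-x$, respectively, which gives the traces on the seeds.

To select the allowed seeds of spin $j$, we average the two traces, average over $\eta$ with the factor $\eta^j$, and apply
\begin{equation}
\vev f_j=\int_0^{2\pi}\frac{\rd\varphi}{2\pi}\left[\cos j\varphi-\cos(j+1)\varphi\right]f\,.
\end{equation}
The $\pm t$ terms add up to $2t(1+x)$, which has $j=1$ and drops out of the average over $\eta$. The rest gives
\begin{equation}
e_j(t)=\frac14\vev{I_1+I_2+(-1)^j(I_3+I_4)}_j\,,
\label{ej}
\end{equation}
where
\begin{eqnarray}
I_1&=&(1-t)^3(2+x)\left[1+\frac{t(2+t)}{1-t(2+x)}\right],\nn
I_2&=&-(1-t)(1-t^2)\,x\left[1+\frac{2t+t^3}{1+tx}+\frac{t^2+t^3}{1-tx}\right],\nn
I_3&=&(1-t)(1-t^2)(2+x)\left[1+\frac{t^2}{1+tx}\right],\nn
I_4&=&-(1+t)(1-t^2)\,x\left[1+\frac{t^2}{1+tx}\right].
\end{eqnarray}
Here $I_{1,2}$ have $\eta=1$, $I_{3,4}$ have $\eta=-1$, and $I_{2,4}$ are the traces with $\Theta$.

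For $j=0$, the required integrals are $\vev1_0=1$, $\vev x_0=-1$, and
\begin{eqnarray}
\vev{\frac1{1-t(2+x)}}_0&=&c(t)\equiv\frac{1-\sqrt{1-4t}}{2t}\,,\nn
\vev{\frac1{1\pm tx}}_0&=&1+\left(2\pm\frac1t\right)W\,,\nn
W&\equiv&\frac12\left(\frac1{\sqrt{1-4t^2}}-1\right)\,.
\end{eqnarray}
The generating function for the total rate and the $q^2$ spectrum is then
\begin{eqnarray}
H_0(t)&=&\frac{(1-t)^3}4\left[(2+t)\,c(t)-1-t\right]\nn
&&+\frac{1-t^2}4\Bigl[3-t+2t^2-2t^3\nn
&&\qquad+\left(2+3t-t^2+6t^3-4t^4\right)\frac Wt\Bigr]\nn
&=&1+t^2+t^3+5t^4+10t^5\nn
&&+33t^6+92t^7+314t^8+\ldots
\end{eqnarray}
For the full spectrum, $n\to\infty$ in Eq.~(\ref{Hn}). The sum over $j$ and $k$ builds the character $1/\delta$ of the polynomials in $\bm\pi$, so the result is the $j=0$ integral with $\delta$ omitted,
\begin{eqnarray}
H_\infty(t)&=&\frac{(1-t)^2}4\left[\frac{c(t)-1}t+c(t^2)\right]\nn
&&+\frac{(1+t)(1-t^2)}{2t^2}\,W\nn
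&=&1+2t^2+2t^3+9t^4+18t^5\nn
&&+66t^6+186t^7+658t^8+\ldots
\end{eqnarray}
Expanding Eq.~(\ref{ej}) for higher spins gives
\begin{eqnarray}
e_1&=&t^2+t^3+5t^4+17t^5+57t^6+\ldots\,,\nn
e_2&=&t^2+t^3+7t^4+17t^5+\ldots\,,\nn
e_3&=&2t^4+\ldots\,,
\end{eqnarray}
whose first terms are the seeds in Eq.~(\ref{seeds}). These give the middle rows of Table~\ref{tab:count}. As a check, $H_3$ computed from them agrees with $H_\infty$ through $t^7$.

The singularity of $H_0$ and $H_\infty$ nearest the origin is the branch point of $c(t)$ at $t=1/4$. Both numbers of parameters therefore grow as $4^NN^{-3/2}$. Their ratio tends to the ratio $t(1-t)(2+t)$ of the coefficients of $c(t)$ at this point, so the fraction of the parameters which enters the total rate approaches $27/64$ at large order.

\end{appendix}

\end{document}
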